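\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cP}{\mathcal P}

\title{Recursive Separator Decompositions in Linear Time:\\
Two Holes, Any Genus, Any Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$r$--division} of an $n$-vertex graph covers its edges by $O(n/r)$ regions, each having at most $r$ vertices and sharing $O(\sqrt r)$ of them with other regions. Klein, Mozes, and Sommer (STOC 2013) compute, in linear time, one decomposition tree of a planar triangulation that contains $r$--divisions for all $r$, with at most twelve holes per region. We strengthen their theorem in two ways.

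First, we reduce the number of holes to two, which is optimal, and we make every hole a simple cycle. The algorithm handles triangulations of orientable surfaces of any genus $g$. It takes $O(n+g)$ time and produces $O(n/r+g)$ planar regions, with constants that do not depend on $g$.

Second, we extend the linear-time decomposition to all proper minor-closed classes. In $O(\poly(h)\,n)$ time we order the edges of a $K_h$-minor-free graph so that, for every $r$, any $r$ consecutive edges have $O(\poly(h)\sqrt r)$ boundary vertices. Earlier linear-time divisions of these graphs had polynomially larger boundaries. For one prescribed value of $r$, we obtain boundary size $O(h\log h\sqrt r)$ in expected linear time.
\end{abstract}

\section{Introduction}

A separator is a small set of vertices whose removal breaks a graph into parts that are smaller by a constant factor. Separators of size $O(\sqrt n)$ exist in planar graphs~\cite{LT79}, in graphs of bounded genus~\cite{GHT84}, and in graphs that exclude a fixed minor~\cite{AST90}. Many algorithms need more than one separator. They work with Frederickson's $r$--divisions~\cite{Fre87}, or with nested divisions for several values of $r$~\cite{HKRS97}. Recursive use of a linear-time separator algorithm provides all of these, but takes $O(n\log n)$ time.

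For planar graphs, Goodrich~\cite{Goo95} removed the logarithmic factor. Algorithms that exploit the embedding, such as~\cite{FR06,INSW11}, also need the boundary of each region to lie on few faces of the region, its \emph{holes}. Klein, Mozes, and Sommer~\cite{KMS13} achieved this in linear time for all $r$ simultaneously, and Arge, van Walderveen, and Zeh~\cite{AWZ13} did so independently for a single $r$. The construction of~\cite{KMS13} remains the standard tool (see, e.g.,~\cite{KW26}), and Suk and Zhou~\cite{SZ26} recently adapted it to control prescribed sets of vertices. It allows twelve holes per region, and a hole may be bounded by a non-simple walk. Applications treat such holes separately~\cite{LP21}, or modify the graph to avoid them~\cite{IKLS17}.

Less is known for $K_h$-minor-free graphs. The linear-time divisions in~\cite{TM09,HR18} build on the $O(n^{2/3})$ separators of Reed and Wood~\cite{RW09} and do not reach boundary size $O(\sqrt r)$. For instance, Holm and Rotenberg~\cite{HR18} obtain $O(r^{2/3}\log^{1/3}n)$ for $r=\Omega(\log n)$. Bonnet, Korhonen, Le, Li, and Masa\v{r}\'{\i}k~\cite{BKL26} recently found one separator of size $O(\poly(h)\sqrt n)$ in linear time. Le and Spalding-Jamieson~\cite{LS26} reduced the size to $O(h\log h\sqrt n)$ in expected linear time, and Conroy, Le, and Spalding-Jamieson~\cite{CLS26} proved that separators of the optimal size $O(h\sqrt n)$ exist. To our knowledge, no linear-time algorithm for $r$--divisions of minor-free graphs with boundary size $O(\sqrt r)$ has appeared, even for a single $r$.

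\subsection*{Contributions}

We compute in linear time a decomposition tree of a planar triangulation that admits an $r$--division for every $r$, and in which every region is biconnected and has at most \emph{two} holes (Theorem~\ref{thm:holes}). One hole does not suffice, and the two holes cannot always be made vertex-disjoint (Theorem~\ref{thm:lower}). In genus $g$, the same algorithm gives $O(n/r+g)$ planar regions of this kind in $O(n+g)$ time. This is $O(n/r)$ regions for all $r\le n/g$. The range is the best possible up to a constant, because separators of size $\Omega(\sqrt{gn})$ may be necessary~\cite{GHT84}.

For $K_h$-minor-free graphs, we compute in deterministic linear time an order of the edges in which every interval has a boundary of square-root size (Theorem~\ref{thm:order}). Cutting the order into equal parts gives an $r$--division for any $r$, and halving it repeatedly gives a decomposition tree. Such orders were studied for VLSI and cache-oblivious layouts~\cite{BL84,BKTW11}, where they were computed in superlinear time.

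For fixed $h$, these bounds are optimal. We do not obtain the optimal dependence on $h$. It is polynomial in Theorem~\ref{thm:order}, whereas one would hope for boundary size $O(h\sqrt r)$. For a single $r$ we come within a factor of $\log h$, and any better linear-time separator algorithm would improve our bound by the same factor (Theorem~\ref{thm:single}).

\subsection*{Techniques}

We use neither cycle separators nor dynamic trees. To get two holes, we build one spanning tree of the dual graph that respects a hierarchy of small cuts. Kolman~\cite{Kol24} uses trees of this kind to bound spanning tree congestion. We show that a single such tree serves all scales: its subtrees can be merged bottom-up, in the manner of Frederickson's restricted partitions~\cite{Fre97}, while keeping their boundaries small. A subtree that is left by at most two tree edges has at most two holes, by Euler's formula and a tree-cotree decomposition~\cite{Epp03}.

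The edge order starts from the balanced decomposition trees of Bhatt and Leighton~\cite{BL84} and Leiserson~\cite{Lei85}, which give a near-linear algorithm. As in~\cite{HKRS97,RW09}, we speed it up by contraction. Contracting arbitrary clusters of size $k$ loses a factor of $\sqrt k$ in the boundary. Contracting the regions of an optimal division loses only a constant factor, provided that the contracted graph can be kept minor-free (Lemma~\ref{lem:coarsen}). We use the lossy contraction only at scales where its loss is harmless, and obtain from it the optimal division that the second contraction needs.

\subsection*{Outline}

Section~\ref{sec:prel} contains the definitions and the formal statements. Section~\ref{sec:tree} constructs the decomposition tree with two holes, assuming the edge order. Section~\ref{sec:order} computes the order, using the contraction procedure of Section~\ref{sec:coarsen}. Section~\ref{sec:single} treats the dependence on $h$.

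\section{Preliminaries}\label{sec:prel}

\subsection{Graph Notation}

Graphs are simple unless stated otherwise, and $n$ and $m$ count vertices and edges. We work on a word RAM with words of $\Theta(\log n)$ bits. A \emph{region} $R$ of $G$ is a set of edges, which we identify with the subgraph it induces. It has $|R|$ edges and vertex set $V(R)$. Its \emph{boundary} $\partial R=\partial_GR$ is the set of vertices incident both to an edge in $R$ and to an edge of $G$ outside $R$. The boundary of a union or a difference of two regions is contained in the union of their boundaries.

\subsection{Minors and Separators}

Let $h\ge4$. The notation $O_h(\cdot)$ hides a factor \emph{polynomial} in $h$, while $O(\cdot)$ hides an absolute constant. The $K_h$-minor-free graphs are closed under taking minors and disjoint unions, subdividing edges, and attaching leaves. A \emph{separator} of $G$ is a vertex set $S$ such that every component of $G-S$ has at most $3n/4$ vertices.

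\begin{fact}[\cite{Kos84,Tho84}]\label{fact:sparse}
There is an integer $d=O(h\sqrt{\log h})$ such that every $K_h$-minor-free graph has at most $dn$ edges.
\end{fact}

Hence repeated removal of a vertex of minimum degree gives, in linear time, a vertex order in which each vertex has at most $2d$ later neighbors.

\begin{fact}[\cite{BKL26,LS26}]\label{fact:sep}
In a $K_h$-minor-free graph, a separator of size $O_h(\sqrt n)$ can be found in deterministic $O_h(n)$ time, and one of size $O(h\log h\sqrt n)$ can be found in expected $O_h(n)$ time.
\end{fact}

On planar inputs all the graphs that we separate are planar, so the algorithm of Lipton and Tarjan~\cite{LT79} can replace Fact~\ref{fact:sep}.

\subsection{Embeddings}

An embedding is given by a cyclic order of the edges around each vertex. A connected embedded graph with $N$ faces has \emph{genus} $g$ defined by $n-m+N=2-2g$. A subgraph inherits an embedding, possibly of smaller genus. A \emph{triangulation} is a connected embedded graph with $n\ge4$ in which all faces are triangles. It has $N=2n-4+4g$ faces, and its dual is a simple connected cubic graph of genus $g$.

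\begin{fact}[\cite{DV95}]\label{fact:planarize}
Given an $n$-vertex graph of maximum degree $\Delta$ embedded with genus $g$, one can find in $O(n+g)$ time a set of $O(\sqrt{\Delta gn})$ edges whose removal leaves a planar graph.
\end{fact}

\subsection{Divisions and Decomposition Trees}

\begin{definition}
A \emph{division} of $G$ is a collection of regions that covers $E(G)$. Its \emph{boundary vertices} are those that lie in two or more regions. It is an \emph{$r$--division} if it consists of $O(n/r)$ regions with at most $r$ vertices and $O(\sqrt r)$ boundary vertices each.
\end{definition}

For a set $Q$ of faces of a triangulation $G$, let $R(Q)$ be the region formed by their edges. The \emph{holes} of $R(Q)$ are its faces that are not in $Q$.\footnote{In~\cite{KMS13} a hole is a face of the region that is not a face of $G$, so we count at least as many holes. In our divisions, the face sets are connected in the dual. Thus, if a hole of $R(Q)$ is a face $f$ of $G$, then $R(\{f\})$ is a region of the division and is contained in $R(Q)$. After such regions are discarded, every edge shared by two regions lies on a hole of each in the sense of~\cite{KMS13}, as is required there.}

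\begin{definition}
The region $R(Q)$ is \emph{tame} if it is biconnected, its inherited embedding has genus zero, it has at most two holes, and two distinct holes share at most one vertex.
\end{definition}

Every hole of a tame region is a simple cycle, as is every face of a biconnected plane graph.

\begin{definition}
A \emph{decomposition tree} of a triangulation is a rooted binary tree whose leaves are the faces. The region of a node is $R(Q)$, where $Q$ is the set of leaves below it. The tree \emph{admits} a division if the division consists of the regions of nodes whose leaf sets partition the faces.
\end{definition}

\begin{theorem}\label{thm:holes}
Given a triangulation with $n$ vertices and genus $g$, one can compute in deterministic $O(n+g)$ time a decomposition tree that admits, for every $3\le r\le n$, a division into $O(n/r+g)$ tame regions. Each of these regions has at most $r$ vertices, and its holes have total length $O(\sqrt r)$ and contain its boundary vertices. The divisions are nested, and the nodes that form them are part of the output. If $g=0$, the region of every node is tame.
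\end{theorem}

Because the divisions are nested, they include recursive $(r_1,r_2,\dots)$--divisions in the sense of~\cite{KMS13}. An arbitrary plane graph can be triangulated first. Deleting the added edges afterwards only merges faces, so the boundary vertices of each region still lie on at most two of its faces.

The next theorem applies to arbitrary regions, with holes defined as in~\cite{KMS13}.

\begin{theorem}\label{thm:lower}
For every $n\ge4$ there is a planar triangulation on $n$ vertices with the following property. Every division into regions with at most $r$ vertices has at least $n/2-r-1$ boundary vertices, or has a region with two distinct holes that share a vertex.
\end{theorem}

An $r$--division has $O(n/\sqrt r)$ boundary vertices. So the second alternative holds whenever $r$ exceeds a constant and $n\ge4r+4$.

\subsection{Local Orders}

\begin{definition}
An order of $E(G)$ is \emph{$\lambda$-local} if $|\partial I|\le\lambda\sqrt{|I|}$ for every interval $I$ of the order.
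\end{definition}

\begin{theorem}\label{thm:order}
Given $h$ and a $K_h$-minor-free graph, one can compute an $O_h(1)$-local order of its edges in deterministic $O_h(n)$ time.
\end{theorem}

A \emph{block} of length $2^j$ in an order consists of the positions $i2^j+1,\dots,(i+1)2^j$, for an integer $i$. The last block may be cut short by the end of the order. The blocks form a binary tree, and taking $r/4<2^j\le r/2$ gives the following.

\begin{corollary}
For a $K_h$-minor-free graph, one can compute in $O_h(n)$ time a binary tree of regions that contains, for every $2\le r\le n$, a level of $O_h(n/r)$ regions that partition the edges and have at most $r$ vertices and $O_h(\sqrt r)$ boundary vertices each.
\end{corollary}

\begin{theorem}\label{thm:single}
Let $\alpha\ge1$, and suppose that separators of size $\alpha\sqrt n$ in $K_h$-minor-free graphs can be found in (expected) $O_h(n)$ time. Given such a graph and $r$ with $2^{14}\alpha^2\le r\le n$, one can compute in (expected) $O_h(n)$ time a division into $O(n/r)$ regions with at most $r$ vertices and $O(\alpha\sqrt r)$ boundary vertices each. In particular, $\alpha=O(h\log h)$ is achievable in expected time.
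\end{theorem}

\subsection{A Bisection Lemma}

We use the following lemma, essentially due to Leiserson~\cite{Lei85}, in several places. The appendix gives a proof that includes the time bound.

\begin{lemma}\label{lem:bisect}
Consider a sequence of items with weights in $\{0,1,2\}$, given with its prefix sums. Let $A$ be a set of $2a$ items that is a union of at most two intervals. In $O(\log 2a)$ time one can split $A$ into two sets of $a$ items, each a union of at most two intervals, whose weights are within $1$ of half the weight of $A$.
\end{lemma}

\section{Computing a Decomposition Tree}\label{sec:tree}

In this section we derive Theorem~\ref{thm:holes} from the planar case of Theorem~\ref{thm:order}, and we prove Theorem~\ref{thm:lower}. Let $D$ be the dual of the triangulation $G$. Its vertices are the $N$ faces of $G$. Let $q$ be the least integer with $4^q\ge N/(g+1)$. Then
\begin{equation}\label{eq:q}
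g+1<4N/4^j\quad\text{and}\quad\sqrt{gN}<2N/2^j\qquad\text{for }0\le j\le q .
\end{equation}

The algorithm gives each edge of $D$ a \emph{rank} in $\{0,\dots,q+1\}$, as described in Section~\ref{sec:ranks}. It then takes a minimum spanning tree $T$ of $D$ with respect to the ranks.

The edges of $G$ that are not dual to edges of $T$ form a connected spanning subgraph. Indeed, a cut of $G$ is dual to a nonempty subgraph of $D$ with even degrees, and $T$ contains no such subgraph. By Euler's formula, there are $n-1+2g$ of these edges. Let $C$ be a spanning tree formed from them, and call a face \emph{pinned} if it is incident to one of the other $2g$ edges. At most $4g$ faces are pinned.

For a set $Q$ of faces, let $\deg(Q)$ be the number of edges of $T$ with exactly one end in $Q$. Let $w_j(Q)$ be the number of pairs $(f,e)$ such that $f\in Q$ is an end of an edge $e$ of $D$ of rank greater than $j$.

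\begin{definition}
A \emph{patch} is either a single face, or a set $Q$ of unpinned faces that induces a subtree of $T$ and has $\deg(Q)\le2$.
\end{definition}

Algorithm~\ref{alg:tree} maintains a partition of the faces into subtrees of $T$. Each merge creates a node of the decomposition tree, whose children are the two merged parts.

\begin{algorithm}[ht]
\DontPrintSemicolon
compute the ranks, the tree $T$, and the pinned faces\;
start with the partition $\cP_0$ into single faces\;
\For{$j=1,\dots,q$}{
 \While{the union $Q$ of some two parts is a patch with $|Q|\le4^j$ and $w_j(Q)\le3\cdot2^j$}{merge these two parts\;}
 record the current partition as $\cP_j$\;
}
\While{more than one part remains}{merge a part of degree one with its neighbor in $T$\label{line:finish}\;}
\caption{\textsc{Decompose}$(G)$\label{alg:tree}}
\end{algorithm}

Since $w_j\le w_{j-1}$, induction shows that every $Q\in\cP_j$ is a patch with
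\begin{equation}\label{eq:inv}
|Q|\le4^j,\qquad w_j(Q)\le3\cdot2^j,\qquad \deg(Q)\le 3 .
\end{equation}
If $g=0$, no face is pinned, and Line~\ref{line:finish} also produces only patches.

\subsection{Ranks}\label{sec:ranks}

Use Fact~\ref{fact:planarize} to delete $O(\sqrt{gN})$ edges from $D$, leaving a planar graph $D'$. If $g=0$, delete nothing. Compute a $\lambda$-local order of $E(D')$ with $\lambda=O(1)$. Call a vertex \emph{$j$-internal} if all its edges in $D'$ lie in one block of length $4^j$. The rank of an edge of $D'$ is the least $j\le q$ such that both its ends are $j$-internal. If there is no such $j$, or if the edge was deleted, its rank is $q+1$. Let $D_j$ be the subgraph of $D$ formed by the edges of rank at most $j$.

\begin{lemma}\label{lem:ranks}
For $0\le j\le q$:
\begin{enumerate}
\item[(a)] $O(N/2^j)$ edges have rank greater than $j$;
\item[(b)] each component of $D_j$ has $O(2^j)$ edges of rank exactly $j$.
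\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:q}, there are $O(N/4^j)$ blocks of length $4^j$. Each has at most $\lambda2^j$ boundary vertices, so $O(N/2^j)$ vertices are not $j$-internal. An edge of rank greater than $j$ is incident to such a vertex or was deleted. Since $D$ is cubic, (a) follows from~\eqref{eq:q}.

Adjacent edges of $D_j$ share a $j$-internal vertex, so a component of $D_j$ lies in one block $B$ of length $4^j$. For $j=0$ it is a single edge. For $j\ge1$, each of its edges of rank $j$ has an end on the boundary of one of the at most four blocks of length $4^{j-1}$ in $B$. There are at most $3\cdot4\cdot\lambda2^{j-1}$ such edges.
\end{proof}

\subsection{Number of Holes}

\begin{lemma}\label{lem:tame}
If $Q$ is a patch, then $R(Q)$ is tame and has at most $|Q|+2$ vertices.
\end{lemma}

\begin{proof}
The region $R=R(Q)$ can be built by adding one triangle at a time, each sharing an edge with an earlier one. So it is biconnected and has at most $|Q|+2$ vertices. A single triangle has one hole, so assume $|Q|>1$, and let $t=\deg(Q)\le2$.

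Exactly $|Q|-1+t$ edges of $R$ are dual to edges of $T$. Since no face of $Q$ is pinned, all other edges of $R$ belong to $C$, and so they form a forest. Therefore
\[
|E(R)|\le(|Q|-1+t)+(|V(R)|-1).
\]
Let $\gamma$ be the genus of $R$ and $\eta$ its number of holes. Then $R$ has $|Q|+\eta$ faces, and Euler's formula gives
\[
2-2\gamma=|V(R)|-|E(R)|+|Q|+\eta\ \ge\ 2-t+\eta .
\]
Thus $\eta+2\gamma\le t\le2$. If $t>0$, then an edge of $G$ dual to a tree edge that leaves $Q$ lies on a hole, so $\eta\ge1$. In all cases, $\gamma=0$ and $\eta\le2$.

Finally, draw $R$ on the sphere, and suppose that two holes share two vertices. A closed curve through both holes and both vertices crosses no edge. It has edges of $R$, and hence faces of $Q$, on both sides. This contradicts the connectivity of $Q$ in $D$.
\end{proof}

\subsection{Number of Boundary Vertices}

\begin{lemma}\label{lem:boundary}
For every $Q\in\cP_j$, the number of edges of $D$ that leave $Q$ is $O(2^j)$.
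\end{lemma}

\begin{proof}
At most $w_j(Q)\le3\cdot2^j$ of these edges have rank greater than $j$. Consider one of rank $i\le j$. Because $T$ is a minimum spanning tree, the path in $T$ between its ends lies in $D_i$. This path uses one of the at most three tree edges that leave $Q$. Hence all edges of rank $i$ that leave $Q$ lie in at most three components of $D_i$. By Lemma~\ref{lem:ranks}(b), there are $O(2^i)$ of them. Sum over $i\le j$.
\end{proof}

The edges on the holes of $R(Q)$ are exactly the duals of the edges that leave $Q$, and each occurs once. A boundary vertex of $R(Q)$ is incident to a face in $Q$ and a face not in $Q$, so it is an end of such an edge.

\subsection{Admitting an $r$--division}

\begin{lemma}\label{lem:count}
For $0\le j\le q$, we have $|\cP_j|=O(N/4^j)$.
\end{lemma}

\begin{proof}
Assume $j\ge1$ and $|\cP_j|\ge2$, as otherwise the claim is clear. Call $Q\in\cP_j$ \emph{full} if it is a pinned face, or $|Q|>4^j/2$, or $w_j(Q)>3\cdot2^j/2$. By~\eqref{eq:q} and Lemma~\ref{lem:ranks}(a), there are $O(N/4^j)$ full patches.

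Contract the patches in $T$. The resulting tree has maximum degree at most three. If it has $n_3$ nodes of degree three, then it has $n_3+2$ leaves. Let $\kappa$ count its edges whose ends have degree sum at most four. These include all edges at leaves, so $\kappa>n_3$. Every other edge has an end of degree three. Hence the tree has at most $\kappa+3n_3\le4\kappa$ edges.

Each of the $\kappa$ edges has a full end, since otherwise its two ends could still be merged. So $\kappa$ is at most three times the number of full patches.
\end{proof}

Given $3\le r\le n$, take the largest $j\le q$ with $4^j+2\le r$. By Lemmas~\ref{lem:tame} and~\ref{lem:boundary}, the regions of $\cP_j$ are tame, have at most $r$ vertices, and have holes of total length $O(\sqrt r)$. If $j<q$, then $4^j\ge r/12$, so there are $O(N/r)=O(n/r+g)$ regions. If $j=q$, there are $O(g+1)=O(n/r+g)$ regions.

\subsection{Efficient Implementation}

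It remains to show that Algorithm~\ref{alg:tree} takes $O(N)$ time. The graph $D'$ and its order are computed within this bound. For each vertex, test $j=0,1,\dots$ until the vertex is $j$-internal or $j=q$. The number of tests is $O(\sum_jN/2^j)=O(N)$, and they determine the ranks.

To find $T$, process the ranks $j=0,\dots,q+1$ in order. Add a spanning forest of the edges of rank $j$ to $T$ and contract it, keeping parallel edges. The graph processed at step $j$ is connected and contains only edges of rank at least $j$. So the step takes $O(N/2^j)$ time. The tree $C$ is found by a graph search.

Each patch stores its size, its at most three tree edges, and a linked list of the pairs counted by $w_j$, together with the length of the list. At the start of iteration $j$, scan the lists and remove the pairs of rank $j$. This takes $O(N/2^j)$ time. Then put all tree edges between patches in a queue. For each edge taken from the queue, test whether its two patches can be merged. If so, merge them and put the at most two tree edges of the new patch in the queue. Tests and merges take constant time, so the queue empties in $O(|\cP_{j-1}|)$ time. Line~\ref{line:finish} takes $O(|\cP_q|)$ time in total. The sum of these bounds is $O(N)$, which proves Theorem~\ref{thm:holes}.

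\subsection{Two Holes Are Necessary}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use a variant of the familiar graph of nested triangles. Start with a triangle $vu_1u_2$. For $i=1,\dots,n-3$, insert $u_{i+2}$ in a face bounded by $\Delta_i=vu_iu_{i+1}$, and join it to the three corners. Then $\Delta_i$ has $u_1,\dots,u_{i-1}$ on one side and $u_{i+2},\dots,u_{n-1}$ on the other. For the $n-2r-2$ indices $i$ with $r+1\le i\le n-r-2$, each side has at least $r$ vertices.

Suppose that a region $R$ contains the three edges of such a triangle $\Delta_i$. Then $R$ misses vertices $u_a$ and $u_b$ on opposite sides of $\Delta_i$. The edges $vu_a$ and $vu_b$ lie in two distinct holes of $R$, and both holes are incident to $v$.

Otherwise, for each of these indices, $u_i$ or $u_{i+1}$ is a boundary vertex. For if neither were, the region containing $u_iu_{i+1}$ would contain all of $\Delta_i$. This gives at least $(n-2r-2)/2$ boundary vertices.
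\end{proof}

\section{Computing a Local Order}\label{sec:order}

In this section we prove Theorem~\ref{thm:order}. All graphs are $K_h$-minor-free, and isolated vertices are ignored. To \emph{pad} a graph is to add \emph{dummy} edges, each forming a component of its own. We use two simple observations.

First, concatenating $\lambda$-local orders of the components of a graph gives a $2\lambda$-local order, because an interval cuts at most two components.

Second, suppose that the number of edges is a power of two and that $|\partial B|\le\lambda\sqrt{|B|}$ for every block $B$. Then the order is $7\lambda$-local, because an interval is a disjoint union of blocks, at most two of each length.

\subsection{Rebalancing}

\begin{lemma}\label{lem:rebalance}
Suppose we are given a $\lambda$-local order of a graph with $M=2^p$ edges, and edge weights in $\{0,1,2\}$ with sum $W$. In $O(M)$ time one can compute an order in which every block $B$ has $|\partial B|\le2\lambda\sqrt{|B|}$ and weight within $2$ of $W|B|/M$.
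\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:bisect} recursively, starting with the whole sequence, and list the leaves of the recursion from left to right. Every block is a union of at most two intervals of the old order. Each step halves the error in weight and adds at most $1$ to it. The time is $O(\sum_j(j+1)M/2^j)=O(M)$.
\end{proof}

The next lemma spreads the boundary of a region evenly over its order.

\begin{lemma}\label{lem:spread}
Let $R$ be a region of $G$ with known boundary, and let $R^+$ be the graph $R$ padded to $\ell=2^p$ edges. Given a $\lambda$-local order of $R^+$, one can compute in $O(\ell)$ time an order of $R^+$ in which every block $B$ satisfies
\[
|\partial_G(B\cap R)|\le2\lambda\sqrt{|B|}+|\partial_GR|\cdot|B|/\ell+2 .
\]
\end{lemma}

\begin{proof}
Let each vertex of $\partial_GR$ give one unit of weight to an incident edge of $R$, and apply Lemma~\ref{lem:rebalance}. Consider a vertex of $\partial_G(B\cap R)$ that is not in $\partial_{R^+}B$. All its edges in $R$ lie in $B$. So it belongs to $\partial_GR$, and its unit of weight lies in $B$.
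\end{proof}

\begin{lemma}\label{lem:unpad}
Let $G$ have $m\ge1$ edges and be padded to $M=2^p$ edges. A $\lambda$-local order of the padded graph can be turned, in $O(M)$ time, into an $O(\lambda\sqrt{M/m})$-local order of $G$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rebalance} with weight $1$ on the edges of $G$ and $0$ on the dummy edges. The new order is $14\lambda$-local. An interval of length $L$ contains a block of length at least $L/4$, and hence at least $mL/(4M)-2$ edges of $G$. Thus $t$ consecutive edges of $G$ span an interval of length at most $4(t+2)M/m\le12tM/m$. Now delete the dummy edges.
\end{proof}

\subsection{A Near-Linear Algorithm}

The following construction is that of~\cite{BL84}, adapted to vertex boundaries.

\begin{lemma}\label{lem:slow}
An $O_h(1)$-local order can be computed in $O_h(m\log^2 2m)$ time.
\end{lemma}

\begin{proof}
We first compute, in $O_h(m\log 2m)$ time, a \emph{narrow} order, in which every interval has $O_h(\sqrt m)$ boundary vertices. A call on a vertex set $U$ lists the edges that have an end in $U$. It finds a separator $S$ of $G[U]$ by Fact~\ref{fact:sep}, calls itself on each component of $G[U]-S$, and then lists the remaining edges. We start with $U=V(G)$.

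A prefix of this order ends within a chain of nested calls. A vertex outside the separators of these calls has all its edges on one side of the end of the prefix. The sets $U$ along the chain shrink geometrically, so the prefix has $O_h(\sqrt m)$ boundary vertices. An interval is a difference of two prefixes.

Now pad $G$ to the next power of two, and split its edge set recursively. To split a region $R$, compute a narrow order of the graph $R$. Let each vertex of $\partial_GR$ give one unit of weight to an incident edge of $R$, and apply Lemma~\ref{lem:bisect} to get halves $R_0$ and $R_1$. As in Lemma~\ref{lem:spread},
\[
|\partial_GR_i|\le O_h\bigl(\sqrt{|R|}\bigr)+|\partial_GR|/2+1 .
\]
Since $1/2<1/\sqrt2$, induction from the root gives $|\partial_GR|=O_h(\sqrt{|R|})$ for every region of the recursion. These regions are the blocks of an $O_h(1)$-local order. Finish with Lemma~\ref{lem:unpad}.
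\end{proof}

\subsection{Reduction to Small Graphs}

For $X\subseteq V(G)$, an \emph{$X$-bridge} is either a single edge with both ends in $X$, or the set of all edges incident to one component of $G-X$. The bridges partition $E(G)$. The \emph{attachments} of a bridge are its vertices in $X$. The following lemma is proved in Section~\ref{sec:coarsen}.

\begin{lemma}\label{lem:coarsen}
Let $G$ be connected and let $X\subseteq V(G)$ be nonempty. Suppose that every $X$-bridge has at most $\ell$ edges and at most $k$ attachments, and let $\nu=|X|/k+m/\ell+2$. In $O_h(m+\nu\log^2\nu)$ time one can partition $E(G)$ into a sequence of $O_h(\nu)$ possibly empty regions, each with at most $\ell$ edges, such that the union of any $t$ consecutive regions has $O_h(k\sqrt t)$ boundary vertices.
\end{lemma}

Algorithm~\ref{alg:order} uses this lemma twice. The procedure $\textsc{Spread}(R,\ell)$ pads $R$ to $\ell$ edges, obtains a local order of the padded graph by a \emph{subcall}, and applies Lemma~\ref{lem:spread}. A disconnected input to Algorithm~\ref{alg:order} is treated one component at a time.

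\begin{algorithm}[ht]
\DontPrintSemicolon
let $k$ be the least power of two that is at least $\log^2 2m$\;
\lIf{$m\le k^3$}{\Return any order}
apply Lemma~\ref{lem:coarsen} with $X=V(G)$ and $\ell=k$\label{line:c1}\;
cut the resulting sequence into runs of $k^2$ regions, and call the union of a run a \emph{piece}\;
\ForEach{piece $R$}{cut $\textsc{Spread}(R,k^3)$ into blocks of length $k^2$, and drop their dummy edges\label{line:blocks}\;}
let $X$ be the set of vertices that are incident to at least two of these blocks\;
apply Lemma~\ref{lem:coarsen} to $X$ with $\ell=k^2$\label{line:c2}\;
append empty regions until the number of regions is a power of two\;
concatenate the orders $\textsc{Spread}(R,k^2)$ of these regions $R$\label{line:concat}\;
\Return the result of Lemma~\ref{lem:unpad}\;
\caption{\textsc{LocalOrder}$(G)$, for a connected graph $G$ with $m$ edges\label{alg:order}}
\end{algorithm}

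\begin{lemma}\label{lem:reduce}
If the subcalls return $O_h(1)$-local orders, then so does Algorithm~\ref{alg:order}. It takes $O_h(m)$ time apart from the subcalls. These are made on graphs with $O(\log^6 2m)$ edges each and $O_h(m)$ edges in total.
\end{lemma}

\begin{proof}
If $m\le k^3$, then $m$ is bounded by an absolute constant. So assume $m>k^3$.

In Line~\ref{line:c1} the bridges are single edges, and we use $k\ge2$ as the bound on attachments. Then $\nu=O(m/k)$, and the time is $O_h(m)$ by the choice of $k$. We obtain $O_h(m/k^3)$ pieces, each with at most $k^3$ edges and $O_h(k^2)$ boundary vertices.

Line~\ref{line:blocks} therefore produces $O_h(m/k^2)$ blocks. By Lemma~\ref{lem:spread}, the boundary of each in $G$ has size at most
\[
O_h(k)+O_h(k^2)\cdot k^2/k^3+2=O_h(k).
\]
Let $k'=O_h(k)$ be the largest of these sizes. Then $|X|/k'=O_h(m/k^2)$. The set $X$ is nonempty, because $G$ is connected and $m>k^2$. Every $X$-bridge lies within one block, and its attachments are on the boundary of that block. Thus Line~\ref{line:c2} can use the bound $k'$ on attachments, with $\nu=O_h(m/k^2)$, and it takes $O_h(m)$ time. It produces $O_h(m/k^2)$ regions, any $t$ consecutive of which have $O_h(k\sqrt t)$ boundary vertices.

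The order in Line~\ref{line:concat} has $O_h(m)$ edges, counting dummy edges. A block of length $L\ge k^2$ consists of $L/k^2$ consecutive padded regions, so its boundary has size $O_h(\sqrt L)$. A block of length $L<k^2$ lies in one padded region. By Lemma~\ref{lem:spread}, its boundary has size at most
\[
O_h(\sqrt L)+O_h(k)\cdot L/k^2+2=O_h(\sqrt L).
\]
So this order is $O_h(1)$-local, and by Lemma~\ref{lem:unpad} so is the output. The boundaries of all regions of a partition can be found in linear time. The claims about time and about the subcalls follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Run Algorithm~\ref{alg:order}, and answer its subcalls by Algorithm~\ref{alg:order} once more. The subcalls at the second level have $O_h(m)$ edges in total and at most $s=O((\log\log m)^6)$ edges each. After its vertices are renamed $1,\dots,2s$, the edge list of such a graph fits in $O(s\log s)=o(\log m)$ bits.

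Answer these subcalls from a table indexed by the edge lists, filling an entry by Lemma~\ref{lem:slow} when it is first requested. The table has $m^{o(1)}$ entries, so filling it takes $O_h(m)$ time. A lookup takes time linear in the size of the requested graph. Since Lemma~\ref{lem:reduce} is applied only twice, both the locality and the time per edge are polynomial in $h$.
\end{proof}

\section{Contracting a Division}\label{sec:coarsen}

We now prove Lemma~\ref{lem:coarsen}. The goal is a small minor-free graph whose separations translate into separations of $G$. We use a form of the graph decompositions of Diestel and K\"uhn~\cite{DK05}.

\begin{definition}
A \emph{cover} consists of a connected $K_h$-minor-free graph $H$, a \emph{bag} $\beta(u)\subseteq X$ for each node $u$ of $H$, and a \emph{home} node for each $X$-bridge, such that
\begin{enumerate}
\item[(C1)] the attachments of each bridge lie in the bag of its home, and
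\item[(C2)] for each $v\in X$, the nodes whose bags contain $v$ induce a connected subgraph of $H$.
\end{enumerate}
\end{definition}

Contracting a connected set of nodes and uniting their bags turns a cover into a cover. This alone does not make the cover small, since a node of high degree can have very many small neighbors. Reed and Wood~\cite{RW09} meet the same obstacle, and group nodes with equal neighborhoods at a cost exponential in $h$. The next lemma avoids that cost. Its first step is a standard argument from the study of neighborhoods in sparse graphs (see, e.g.,~\cite{GHO17}).

\subsection{Absorbing an Independent Set}

\begin{lemma}\label{lem:absorb}
Let $H$ be $K_h$-minor-free, with its nodes partitioned into a set $U$ and an independent set $Y$ that contains no isolated node. In $O_h(|V(H)|)$ time one can choose a neighbor $\varphi(y)$ of each $y\in Y$, declare some nodes of $Y$ \emph{special}, and find sets $A(x)\subseteq U$ for $x\in U$, with the following properties. Here $H/\varphi$ is the graph on $U$ obtained by contracting each $y$ into $\varphi(y)$.
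\begin{enumerate}
\item[(a)] At most $2d$ special nodes are mapped to each $x\in U$.
\item[(b)] $A(x)$ consists of $x$ and at most $2d$ of its neighbors in $H/\varphi$.
\item[(c)] If $y$ is not special, then all its neighbors in $H$ lie in $A(\varphi(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $y\in Y$, list all pairs among its first $\min\{h,\deg y\}$ neighbors. Use radix sort to identify equal pairs. Then scan $Y$. If $y$ has a listed pair that is not yet claimed, it claims one such pair and becomes special.

The claimed pairs are the edges of a graph $F$ on $U$. This graph is a minor of $H$, so it contains no $K_h$. If $y$ is not special, then all its listed pairs are claimed. Hence $\deg y<h$, and the neighbors of $y$ form a clique in $F$.

Order $U$ so that every node has at most $2d$ later neighbors in $F$. Let $A(x)$ consist of $x$ and its later neighbors. Map a special node to the earlier member of its pair, and map every other node of $Y$ to its earliest neighbor. This gives (a) and (c). For (b), if $x'\in A(x)$ and $x'\ne x$, then the node that claimed $\{x,x'\}$ is contracted into $x$.
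\end{proof}

\subsection{A Small Cover}

\begin{lemma}\label{lem:cover}
Under the hypotheses of Lemma~\ref{lem:coarsen}, one can compute in $O_h(m)$ time a cover with $O(|X|/k+1)$ nodes and bags of size $O_h(k)$.
\end{lemma}

\begin{proof}
We construct three covers in turn. Let $b=2d+1+2dk$.

\emph{Step 1: small total size.} Form the bipartite graph that joins each bridge to its attachments. It is connected, and it is a minor of a subdivision of $G$. Apply Lemma~\ref{lem:absorb} to it, with $U=X$ and $Y$ the set of bridges, and let $H_1$ be the contracted graph. The home of a bridge $y$ is $\varphi(y)$. The bag $\beta_1(x)$ consists of $x$ and the attachments of all bridges with home $x$. Thus (C1) holds.

Every member of $\beta_1(x)$ other than $x$ is adjacent to $x$ in $H_1$. This gives (C2) and, by Fact~\ref{fact:sparse},
\begin{equation}\label{eq:total}
\sum_{x\in X}|\beta_1(x)|\le(2d+1)|X| .
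\end{equation}
By Lemma~\ref{lem:absorb}, every bag has size at most $b$.

\emph{Step 2: clustering.} Give node $x$ the weight $|\beta_1(x)|$. Repeatedly start a cluster at an unassigned node, and grow it through unassigned neighbors. Stop when its weight is at least $b$ or it has no unassigned neighbor. Each adjacency list is scanned once, and each cluster weighs less than $2b$.

Call a cluster \emph{heavy} if it is the first one or weighs at least $b$, and \emph{light} otherwise. By~\eqref{eq:total}, there are $O(|X|/k+1)$ heavy clusters. No two light clusters are adjacent, since the earlier one had no unassigned neighbor when it was completed. Contract the clusters to obtain a cover $(H_2,\beta_2)$.

\emph{Step 3: few nodes.} Apply Lemma~\ref{lem:absorb} to $H_2$, with $U$ the heavy and $Y$ the light nodes. From here on, $\varphi$ and $A$ refer to this application. For a heavy node $x$, let
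\[
\beta_3(x)=\bigcup_{x'\in A(x)}\beta_2(x')\ \cup\bigcup_{\substack{y\text{ special}\\ \varphi(y)=x}}\beta_2(y).
\]
Pack the non-special light nodes with $\varphi(y)=x$ greedily into groups of weight less than $2b$, all but one of which weigh at least $b$. Let $H_3$ be $H_2/\varphi$ with a new leaf attached to $x$ for each such group. The bag of the leaf is the union of the bags in its group. All bags have size $O(db)=O_h(k)$. By~\eqref{eq:total}, $H_3$ has $O(|X|/k+1)$ nodes.

Define a map $\psi$ from the nodes of $H_2$ to those of $H_3$. It sends a heavy node to itself, a special node $y$ to $\varphi(y)$, and any other light node to the leaf of its group. Then $\beta_2(z)\subseteq\beta_3(\psi(z))$ for every $z$. We move the homes by $\psi$, which preserves (C1).

For (C2), fix $v\in X$. Let $W_2$ and $W_3$ be the sets of nodes of $H_2$ and $H_3$ whose bags contain $v$, so that $\psi(W_2)\subseteq W_3$. Consider an edge $zz'$ of $H_2$ within $W_2$.
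\begin{itemize}
\item If neither end is a non-special light node, then $\psi(z)$ and $\psi(z')$ are equal or adjacent.
\item If $z$ is a non-special light node, let $x=\varphi(z)$. Then $z'\in A(x)$, so $x\in W_3$. Moreover, $x$ is adjacent to $\psi(z)$, and it is equal or adjacent to $\psi(z')=z'$.
\end{itemize}
Since $H_2[W_2]$ is connected, $\psi(W_2)$ lies in one component of $H_3[W_3]$. Any other node of $W_3$ is a heavy node $x$ with $v\in\beta_2(x')$ for some $x'\in A(x)$. It is adjacent to $x'\in\psi(W_2)$. So $H_3[W_3]$ is connected.

Each step takes $O_h(m)$ time.
\end{proof}

\subsection{Ordering the Bridges}

\begin{proof}[Proof of Lemma~\ref{lem:coarsen}]
Take the cover $(H,\beta)$ of Lemma~\ref{lem:cover}. At each node, pack the bridges that have their home there into regions with at most $\ell$ edges. Start a new region only when the next bridge does not fit. This gives at most $|V(H)|+2m/\ell$ regions.

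Represent each region by a new pendant edge at its home, and let each edge of $H$ represent an empty region. The resulting graph $H^+$ is $K_h$-minor-free and has $O_h(\nu)$ edges. Order its edges by Lemma~\ref{lem:slow}, in $O_h(\nu\log^2\nu)$ time. This defines the sequence of regions.

Let $I$ be an interval of $t$ edges of $H^+$, and let $v$ be a boundary vertex of the union of the corresponding regions. Then $v$ is an attachment of two bridges, one represented by an edge $e\in I$ and the other by an edge $e'\notin I$. By (C1) and (C2), their homes are joined by a path in $H$ all of whose bags contain $v$. Extend this path by $e$ and $e'$. Two consecutive edges, one in $I$ and one not, meet at a node $u$ of the original path. So $u\in\partial_{H^+}I$ and $v\in\beta(u)$. There are $O_h(\sqrt t)$ such nodes $u$, and each has a bag of size $O_h(k)$.
\end{proof}

\section{The Dependence on the Excluded Minor}\label{sec:single}

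To prove Theorem~\ref{thm:single}, we use a local order to skip the large scales, and then run the two phases of Frederickson~\cite{Fre87}.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Compute a $\lambda$-local order with $1\le\lambda=O_h(1)$, and cut it into intervals of $\ell=\lceil4\lambda^2d^2r\rceil$ edges, the last possibly shorter. This gives $O(n/r)$ regions with $O_h(r)$ edges each. If $\ell\ge m$, there is no boundary. Otherwise, the boundary sizes sum to at most $2\lambda m/\sqrt\ell\le n/\sqrt r$. In both cases the vertex counts of the regions sum to at most $2n$.

We \emph{split} a region $R$ with $x$ vertices, with respect to a set $W\subseteq V(R)$, as follows. Start with $S=\emptyset$. While a component of $R-S$ contains more than half of $W$, add a separator of that component to $S$. These components shrink by a factor of $3/4$ each time. So $|S|\le8\alpha\sqrt x$, and the time is $O_h(x)$. Put the components of $R-S$ in two groups, each containing at most $2|W|/3$ vertices of $W$. This partitions $R$ into two regions that share only vertices of $S$.

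\emph{Phase 1.} While a region $R$ has $x>r$ vertices, split it with respect to $V(R)$. As $\alpha\le\sqrt r/128$, we have $|S|\le x/16$. So each half has between $x/4$ and $3x/4$ vertices.

Let $\Gamma$ be the total size of the sets $S$, and let $\Sigma$ be the total vertex count of the regions at the end of the phase. Then $\Sigma\le2n+\Gamma$. Pay for a split of $x$ vertices by charging $8\alpha/\sqrt x$ to each vertex of each final region that descends from it. The sizes of the split ancestors of a final region exceed $r$ and grow by factors of at least $4/3$. Hence
\[
\Gamma\le64\alpha\Sigma/\sqrt r\le\Sigma/2 ,
\]
so $\Sigma\le4n$ and $\Gamma=O(\alpha n/\sqrt r)$. Every region created by a split has at least $r/4$ vertices. Thus there are now $O(n/r)$ regions, whose boundary sizes sum to at most $n/\sqrt r+2\Gamma=O(\alpha n/\sqrt r)$.

\emph{Phase 2.} Let $u=8\alpha\sqrt r$. While a region $R$ has $b=|\partial R|>6u$, split it with respect to $\partial R$. The boundary sizes of the two halves are each at most $2b/3+u$, and they sum to at most $b+2u$. Consider the potential
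\[
\sum_R\max\{0,|\partial R|-3u\}.
\]
If both halves have boundary size above $3u$, it drops by at least $3u-2u=u$. If exactly one does, it drops by at least $b/3-u\ge u$. If neither does, it drops by at least $3u$. So this phase makes $O(n/r)$ splits.

The final regions have the required size, boundary, and number. The two phases make $O(n/r)$ splits, each in (expected) $O_h(r)$ time. The last claim of the theorem follows from Fact~\ref{fact:sep}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:bisect}}

\begin{proof}
Write $A=I\cup J$ with disjoint intervals $I$ and $J$, where $|I|=a+t$, $|J|=a-t$, and $0\le t\le a$. Let $I[i,j]$ denote the items of $I$ in positions $i$ to $j$, and likewise for $J$. Define
\begin{align*}
A_s&=I[1,a-s]\cup J[1,s] &&\text{for }0\le s\le a-t,\\
A_{a-t+s}&=I[s+1,s+t]\cup J &&\text{for }0\le s\le a .
\end{align*}
The two definitions of $A_{a-t}$ agree. Every $A_s$ has $a$ items, and both $A_s$ and $A\setminus A_s$ are unions of at most two intervals. Consecutive sets differ by at most one exchange of items, and $A_{2a-t}=A\setminus A_0$.

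Let $f(s)$ be the weight of $A_s$ minus half the weight of $A$. Each value of $f$ can be computed in constant time from the prefix sums. We have $f(0)=-f(2a-t)$ and $|f(s+1)-f(s)|\le2$. Binary search finds an $s$ with $f(s)f(s+1)\le0$, and one of these two values has absolute value at most $1$. Output the corresponding set and its complement in $A$.
\end{proof}

\end{document}
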